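\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\kMedian}{\textsc{$k$-Median}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\err}{err}

\title{A Short Proof that Graphs of Bounded Treewidth\\ Admit Small Coresets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baker, Braverman, Huang, Jiang, Krauthgamer and Wu [ICML 2020] proved that \kMedian{} in an edge-weighted graph $G$ has an $\eps$-coreset of size $\tilde O(k^3/\eps^2)\cdot\tw(G)$, computable in near-linear time. We give a short proof of their theorem, with the smaller size $O(k^2/\eps^2)\cdot\tw(G)$. One application per cluster of the classical uniform convergence theorem reduces the problem to bounding the pseudo-dimension of the shifted distance functions $d(\cdot,C)-r$. We bound this dimension by $4k(\tw(G)+1)$ by exhibiting one subset that these functions cannot cut out. The proof needs no coreset framework and no earlier dimension bound for graphs.
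\end{abstract}

\section{Introduction}

We revisit coresets for clustering in graphs of bounded treewidth. Our aim is a proof of the main theorem of Baker et al.~\cite{BBH20} that fits in about two pages.

\paragraph{Coresets for $k$-Clustering}
Let $(V,d)$ be a metric space and $X\subseteq V$ a data set. A \emph{center set} is a nonempty $C\subseteq V$ with $|C|\le k$, and \kMedian{} asks for one that minimizes
\[
  \cost(X,C):=\sum_{x\in X}d(x,C),\qquad\text{where } d(x,C):=\min_{c\in C}d(x,c).
\]
For a set $D$ with weights $w:D\to\R_+$, write $\cost(D,C):=\sum_{x\in D}w(x)\,d(x,C)$. A weighted subset $D\subseteq X$ is an \emph{$\eps$-coreset}, of size $|D|$, if $|\cost(D,C)-\cost(X,C)|\le\eps\cost(X,C)$ for all center sets $C$.

\paragraph{Clustering in Graph Metrics}
Throughout, $G=(V,E)$ is a connected undirected graph with $|V|\ge2$ and nonnegative edge lengths, and $d$ is its shortest-path distance. Baker et al.\ showed that coresets for arbitrary graphs must grow with $\log|V|$. Their main theorem replaces this factor by the treewidth $\tw(G)$.

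\subsection{Our Results}

\begin{theorem}[Coresets for Graph \kMedian; see Theorem~\ref{thm:main}]
\label{thm:intro}
For all $k\ge1$ and $0<\eps<1$, each data set $X\subseteq V$ has an $\eps$-coreset of size $O(k^2/\eps^2)\cdot\tw(G)$. A randomized algorithm finds one in time $\tilde O(|E|)$.\footnote{The notation $\tilde O(f)$ hides factors polylogarithmic in $f$.}
\end{theorem}

This implies Theorem~1.1 of~\cite{BBH20}, whose size bound is $\tilde O(k^3/\eps^2)\cdot\tw(G)$. It also implies the improvement to $\tilde O(k^2/\eps^2)\cdot\tw(G)$ mentioned there in a footnote.

Most of the work in~\cite{BBH20} goes into bounding the shattering dimension of the \emph{weighted balls}
\[
  B_v(x,r):=\{y\in V: v(y)\,d(x,y)\le r\},\qquad x\in V,\ r\ge0,
\]
uniformly over $v:V\to\R_+$. Our proof does not use that bound. It has independent interest, however, so we give a short proof of it in an appendix.

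\begin{theorem}[Weighted Balls; see Theorem~\ref{thm:weighted}]
For every $v:V\to\R_+$, the balls $B_v(x,r)$ have VC-dimension $O(\tw(G))$, and hence shattering dimension $O(\tw(G))$.
\end{theorem}

\subsection{Technical Contributions}

Uniform convergence theorems apply to bounded functions, so the distances $d(y,C)$ must first be normalized. The sensitivity framework used in~\cite{BBH20} \emph{divides} them by $\sigma_y\cost(X,C)$, where $\sigma_y$ is the importance of $y$. The product of a factor depending on $y$ and a factor depending on $C$ is what creates weighted balls. Baker et al.\ count these balls using a recursive decomposition of the graph, a refinement that shrinks the boundary of each piece, and arrangements of hyperplanes.

We work in one cluster at a time, with center $a$, and \emph{subtract} $d(a,C)$. The result can be normalized by $\sigma_y$ alone, and pseudo-dimension is unaffected by a fixed positive factor at each point. Thus only the shifted distances $d(\cdot,C)-r$ matter. Moreover, $d(\cdot,C)$ is an affine combination of two suitably bounded shifts of itself, so undoing the subtraction requires no correction of the sample.

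Shifts interact well with separators. Give each point $y$ of a set $H$ a threshold $\theta(y)$, and say that $y$ is covered if $d(y,C)-r\le\theta(y)$. Each separator vertex $s$ has a point $y_s\in H$ that is the easiest to cover through $s$, and \emph{this point depends on neither $C$ nor $r$}. A query that covers no $y_s$ covers nothing across the separator, so it is confined to $k$ small components. If $H$ is large, such a query cannot cover all the other points, and so $H$ is not shattered.

\subsection{Related Work}

Several later papers also give coresets for bounded treewidth. Cohen-Addad, Saulpic and Schwiegelshohn~\cite{CSS21} combine group sampling, approximate centroid sets and iterative size reduction. Braverman et al.~\cite{BCJ22} reduce to unweighted balls by decomposing each cluster into rings and replacing groups of light rings by two-point coresets, at the price of a worse dependence on $\eps$. Cohen-Addad et al.~\cite{CDR25} obtain size $\tilde O(kq/\eps^2)$ when balls have VC-dimension $q$, by layered group sampling and chaining. Prabhu, Schwiegelshohn and Shyam~\cite{PSS26} obtain this size, even with capacities, when the functions $d(\cdot,c)$ have pseudo-dimension $q$. They sample balanced pairs of points and bound covering numbers. To be applied to graphs, the last three results need a separate dimension bound, which comes from constructing a clique minor~\cite{CEV07,BT15,KZ24}. The sizes in~\cite{CSS21,CDR25,PSS26} are near-linear in $k$, and in that respect better than ours. Our contribution is a proof that needs none of these steps.

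Several of our ingredients are known. Subtracting the distance of the cluster center goes back to Feldman and Langberg~\cite{FL11}. The closest uses are those of Balcan, Ehrlich and Liang~\cite{BEL13}, who compensate by adding weighted centers to the sample, and Prabhu et al.~\cite{PSSW26}, who make the sample preserve the mass of each cluster exactly. Our sampling distribution is a one-cluster form of the usual sensitivity bound~\cite{LS10,VX12}. Lemma~\ref{lem:cluster} is a \kMedian{} analogue of the lightweight coresets of Bachem, Lucic and Krause~\cite{BLK18}.

On the graph side, Karczmarz and Zheng~\cite{KZ24} bound the pseudo-dimension of shifted distances to a single center in minor-free graphs. Cutting a shattered set along a decomposition tree appears in the rankwidth bound of Bousquet and Thomass\'e~\cite{BT15}. Our points $y_s$ are in the spirit of the compression scheme of Bourneuf et al.~\cite{BHMR26}, which describes the trace of a ball by $O(\tw(G))$ sample points. Lemma~\ref{lem:sep} is a folklore form of the separator property of treewidth~\cite{RS86}.

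\section{Preliminaries}

\begin{definition}[Tree Decomposition and Treewidth]
A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V$, called \emph{bags}, such that each edge has both ends in some bag, and the bags containing any given vertex form a nonempty subtree. The \emph{treewidth} $\tw(G)$ is the least $t$ for which all bags can have size at most $t+1$.
\end{definition}

Adjacent vertices share a bag, so the bags that meet a connected subgraph also form a subtree.

\paragraph{Pseudo-Dimension}
We measure families of real functions in the standard way.

\begin{definition}[Pseudo-Dimension]
A family $\calF$ of real functions \emph{shatters} a subset $H$ of its domain if there are thresholds $\theta:H\to\R$ such that every subset of $H$ equals $\{y\in H:f(y)\le\theta(y)\}$ for some $f\in\calF$. The largest size of a shattered set is denoted $\pdim(\calF)$.
\end{definition}

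The proof of the main theorem quotes two published results. The second is needed only for the running time.

\begin{fact}[Uniform Convergence~\cite{LLS01}]
\label{fact:uc}
There is an absolute constant $c_0$ with the following property. Let $p$ be a distribution on a finite set $Y$, let $\calF$ be a family of functions $Y\to[-1,1]$ with $\pdim(\calF)\le m$, where $m\ge1$, and let $0<\eta,\gamma<1$. If $y_1,\dots,y_N$ are independent samples from $p$ and $N\ge c_0\eta^{-2}(m+\ln\frac1\gamma)$, then with probability at least $1-\gamma$,
\[
  \forall f\in\calF,\qquad\Big|\frac1N\sum_{j=1}^Nf(y_j)-\sum_{y\in Y}p_yf(y)\Big|\le\eta .
\]
\end{fact}

This is the upper bound of~\cite{LLS01} applied to the functions $(1+f)/2$, with their parameters set to $\nu=1/2$ and $\alpha=\eta/5$.

\begin{fact}[Fast Approximation~\cite{Tho05}]
\label{fact:thorup}
There are an absolute constant $\rho\ge1$ and an $\tilde O(|E|)$-time algorithm that, given $G$, $X$ and $k$, outputs a center set $A$ which with probability at least $1/2$ satisfies $\cost(X,A)\le\rho\cost(X,C)$ for all center sets $C$.
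\end{fact}

\section{Coresets for \kMedian{} in Graph Metrics}

We now state and prove the full version of Theorem~\ref{thm:intro}, which corresponds to Theorem~3.1 of~\cite{BBH20}.

\begin{theorem}[Coresets for Graph \kMedian]
\label{thm:main}
For all $k\ge1$ and $0<\eps,\delta<1$, each data set $X\subseteq V$ has an $\eps$-coreset of size
\[
  O\Big(\frac{k}{\eps^2}\Big(k\cdot\tw(G)+\log\frac1\delta\Big)\Big).
\]
It can be found with probability at least $1-\delta$ using $\lceil\log_2\frac2\delta\rceil$ calls to the algorithm of Fact~\ref{fact:thorup}, each taking time $\tilde O(|E|)$, and $\tilde O(|E|)$ additional time.
\end{theorem}

\begin{remark}
The total time is $\tilde O(|E|)$ whenever $\log\frac1\delta\le\operatorname{polylog}|V|$. The repeated calls serve only to include the failure probability of Thorup's algorithm in $\delta$. Baker et al.\ make one call and leave its failure probability out of $\delta$. Under that accounting our time too is $\tilde O(|E|)$ for every $\delta$. As in their algorithm, no tree decomposition is computed, and (an upper bound on) $\tw(G)$ is used only to set the sample size.
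\end{remark}

The proof is organized around the family of \emph{shifted distance functions}
\[
  \calF_k:=\{\,y\mapsto d(y,C)-r\ :\ C\text{ a center set},\ r\in\R\,\}.
\]
Treewidth enters only through the following bound, proved in Section~\ref{sec:pdim}.

\begin{theorem}[Pseudo-Dimension]
\label{thm:pdim}
$\pdim(\calF_k)\le4k(\tw(G)+1)$.
\end{theorem}

\paragraph{Importance Sampling}
Let $Y\subseteq V$ and $a\in V$ satisfy $\cost(Y,a)>0$, where we write $a$ for $\{a\}$. For $y\in Y$ put
\[
  \Delta:=\frac{\cost(Y,a)}{|Y|},\qquad \sigma_y:=d(y,a)+\Delta,\qquad p_y:=\frac{\sigma_y}{2|Y|\Delta}.
\]
The $p_y$ sum to $1$. Draw $y_1,\dots,y_N$ independently from $p$, and let $D$ be the set of sampled points, where each draw $y_j$ contributes weight $1/(Np_{y_j})$.

\begin{lemma}[Sampling One Cluster]
\label{lem:cluster}
Let $m\ge\pdim(\calF_k)$, $0<\eta,\gamma<1$ and $N\ge c_0\eta^{-2}(m+\ln\frac1\gamma)$. With probability at least $1-\gamma$, every center set $C$ satisfies
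\[
  |\cost(D,C)-\cost(Y,C)|\le\eta\,\big(6\cost(Y,a)+4\cost(Y,C)\big).
\]
\end{lemma}

\begin{proof}
The sampling error of a function $f$ is linear in $f$, and equals
\[
  \err(f):=\sum_{j=1}^N\frac{f(y_j)}{Np_{y_j}}-\sum_{y\in Y}f(y)
  =2|Y|\Delta\cdot\Big(\frac1N\sum_{j=1}^N\frac{f(y_j)}{\sigma_{y_j}}-\sum_{y\in Y}p_y\frac{f(y)}{\sigma_y}\Big).
\]
Call $f\in\calF_k$ \emph{small} if $|f(y)|\le\sigma_y$ for all $y\in Y$. The functions $y\mapsto f(y)/\sigma_y$, for small $f$, map $Y$ to $[-1,1]$. Their pseudo-dimension is at most $m$, because a set that they shatter with thresholds $\theta(y)$ is shattered by $\calF_k$ with thresholds $\sigma_y\theta(y)$. By Fact~\ref{fact:uc}, with probability at least $1-\gamma$,
\begin{equation}
\label{eq:small}
  |\err(f)|\le2\eta|Y|\Delta\qquad\text{for all small }f.
\end{equation}

Assume~\eqref{eq:small} and fix $C$. Let $g:=d(\cdot,C)-d(a,C)$. The triangle inequality gives $|g(y)|\le d(y,a)$, so both $g$ and $g+\Delta$ are small members of $\calF_k$. With $\lambda:=d(a,C)/\Delta\ge0$, we have
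\[
  d(\cdot,C)=(1-\lambda)\,g+\lambda\,(g+\Delta).
\]
Linearity and~\eqref{eq:small} now give
\[
  |\cost(D,C)-\cost(Y,C)|\le(1+2\lambda)\cdot2\eta|Y|\Delta=\eta\,\big(2\cost(Y,a)+4|Y|\,d(a,C)\big).
\]
Finally, summing $d(a,C)\le d(a,y)+d(y,C)$ over $y\in Y$ gives $|Y|\,d(a,C)\le\cost(Y,a)+\cost(Y,C)$.
\end{proof}

\paragraph{Putting It Together}
We apply the lemma to each cluster of an approximate solution.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the cheapest output of $\lceil\log_2\frac2\delta\rceil$ independent calls to Fact~\ref{fact:thorup}. It is a $\rho$-approximation with probability at least $1-\delta/2$. Partition $X$ into clusters $Y_a$, for $a\in A$, by assigning each point to a nearest center. Set
\[
  m:=4k(\tw(G)+1),\qquad\eta:=\frac{\eps}{10\rho},\qquad\gamma:=\frac{\delta}{2k},\qquad N:=\Big\lceil c_0\eta^{-2}\Big(m+\ln\frac1\gamma\Big)\Big\rceil.
\]
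If $|Y_a|\le N$, keep all of $Y_a$ with unit weights. Otherwise, if $\cost(Y_a,a)=0$, keep one of its points with weight $|Y_a|$. Neither case introduces any error. From every other cluster draw $N$ samples as above. The union $D\subseteq X$ of these weighted sets has at most $kN$ points, which is the claimed size.

By Theorem~\ref{thm:pdim} and a union bound, the conclusion of Lemma~\ref{lem:cluster} holds in all sampled clusters with probability at least $1-\delta/2$. Summing over the clusters, with probability at least $1-\delta$ every center set $C$ satisfies
\[
  |\cost(D,C)-\cost(X,C)|\le\eta\,\big(6\cost(X,A)+4\cost(X,C)\big)\le10\rho\eta\cost(X,C)=\eps\cost(X,C).
\]

As for the running time, each call is followed by one multi-source run of Dijkstra's algorithm, which gives its cost, clusters and distances within the same $\tilde O(|E|)$ bound. At most $|X|$ samples are drawn in total, each by a binary search in the prefix sums of its cluster's probabilities.
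\end{proof}

\subsection{Bounding the Pseudo-Dimension}
\label{sec:pdim}

We need one property of tree decompositions, proved in Section~\ref{sec:sep}. Write $t:=\tw(G)$.

\begin{lemma}[Separator Lemma]
\label{lem:sep}
For every $H\subseteq V$ and real $b>0$, there is $S\subseteq V$ with $|S|\le(t+1)|H|/b$ such that each component of $G-S$ contains fewer than $b$ points of $H$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pdim}]
Let $H\neq\emptyset$ be shattered by $\calF_k$ with thresholds $\theta$. Take $S$ from Lemma~\ref{lem:sep} with $b=|H|/(2k)$, so that $|S|\le2k(t+1)$. For each $s\in S$, choose $y_s\in H$ minimizing $d(s,y)-\theta(y)$ over $y\in H$, and let $T:=\{y_s:s\in S\}$. Since $H$ is shattered, there are a center set $C$ and $r\in\R$ with
\begin{equation}
\label{eq:pattern}
  \{y\in H:d(y,C)-\theta(y)\le r\}=H\setminus T.
\end{equation}

Let $y\in H\setminus T$, and take a shortest path from $y$ to a nearest center $c\in C$. If this path contained a vertex $s\in S$, possibly as an endpoint, then
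\begin{align*}
  d(y_s,C)-\theta(y_s)&\le d(c,s)+d(s,y_s)-\theta(y_s)\\
  &\le d(c,s)+d(s,y)-\theta(y)\ =\ d(y,C)-\theta(y)\ \le\ r.
\end{align*}
This contradicts~\eqref{eq:pattern}, because $y_s\in T$. Hence $y$ and $c$ lie in the same component of $G-S$.

Thus $H\setminus T$ is covered by at most $k$ components of $G-S$, so $|H\setminus T|\le kb=|H|/2$. It follows that $|H|\le2|T|\le2|S|\le4k(t+1)$.
\end{proof}

\subsection{Proof of the Separator Lemma}
\label{sec:sep}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Fix a rooted tree decomposition with bags of size at most $t+1$, and use induction on $|H|$. If $|H|<b$, take $S=\emptyset$. Otherwise, choose a deepest bag $B$ such that the union $U$ of $B$ and its descendants contains at least $b$ points of $H$. Let $S'$ be the set given by induction for $H\setminus U$, and put $S:=S'\cup B$. Then
\[
  |S|\le(t+1)\frac{|H|-b}{b}+(t+1)=(t+1)\frac{|H|}{b}.
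\]
Let $K$ be a component of $G-S$. The bags meeting $K$ form a subtree that avoids $B$. If this subtree lies in the subtree rooted at a child of $B$, then $|K\cap H|<b$ because $B$ is deepest. Otherwise it contains no descendant of $B$, so $K\cap U=\emptyset$. Since $K$ lies in a component of $G-S'$, we then have $|K\cap H|=|K\cap(H\setminus U)|<b$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Shattering Dimension of Weighted Balls}

This appendix is not used above. It reproves Theorem~3.5 of~\cite{BBH20}. We keep their ideas of routing distances through a separator and counting orderings. The saving comes from considering only shattered sets, for which one separator suffices.

Recall that the \emph{VC-dimension} of a set family is the largest size of a set $H$ all of whose subsets are intersections of $H$ with members of the family.

\begin{theorem}[Weighted Balls]
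\label{thm:weighted}
For every $v:V\to\R_+$, the family $\{B_v(x,r):x\in V,\ r\ge0\}$ has VC-dimension $O(\tw(G))$. Consequently, every $H\subseteq V$ with $|H|\ge2$ has at most $|H|^{O(\tw(G))}$ distinct intersections with these balls.
\end{theorem}

\begin{proof}
By the Sauer--Shelah lemma~\cite{Sau72}, a family of VC-dimension $h$ has at most $\sum_{i\le h}\binom{|H|}{i}\le|H|^{2h}$ intersections with $H$ when $|H|\ge2$. So it suffices to prove the first claim.

Put $m:=2(\tw(G)+1)$, and suppose that the balls cut out all subsets of a set $H$ of size $n\ge m$. Then $v>0$ on $H$, since a point of weight zero lies in every ball. Take $S$ from Lemma~\ref{lem:sep} with $b=n/2$, so that $|S|\le m$. Given $x$ and $r$, let $K$ be the component of $G-S$ containing $x$, with $K=\emptyset$ if $x\in S$. Define
\[
  L:=H\cap K\cap B_v(x,r),\qquad P_s:=\Big\{y\in H:d(s,y)-\frac{r}{v(y)}\le-d(x,s)\Big\},\qquad P:=\bigcup_{s\in S}P_s.
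\]
Each $P_s$ lies in the ball by the triangle inequality, and a shortest path from $x$ to a point outside $K$ meets $S$. Hence $H\cap B_v(x,r)=L\cup P$. At most $n$ components meet $H$, each in fewer than $n/2$ points, so there are at most $n2^{n/2}$ possibilities for $L$.

\paragraph{Counting the Sets $P$}
For each $s\in S$, order $H$ by increasing $d(s,y)-r/v(y)$, breaking ties by a fixed order. Then $P_s$ is a prefix of the order for $s$. The tuple of these $|S|$ orders is determined by the signs of at most $m\binom n2$ affine functions of the single variable $r$. So at most $2m\binom n2+1\le mn^2$ tuples occur.

Let $T$ consist of the first point of $H\setminus P$ in each order, with $T=\emptyset$ if $P=H$. A point $y\in H$ lies in $P$ if and only if it strictly precedes all of $T$ in at least one order. Indeed, each $P_s$ is a prefix disjoint from $T$. Conversely, a point that precedes the first point of $H\setminus P$ in some order lies in $P$. Thus the tuple and $T$ determine $P$. There are at most $\sum_{i\le m}\binom ni\le(en/m)^m$ choices for $T$.

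Altogether,
\[
  2^n\le n2^{n/2}\cdot mn^2\cdot(en/m)^m.
\]
Write $n=um$ with $u\ge1$, so that $2^{um/2}\le m^4u^3(eu)^m$. Taking $m$-th roots and using $m^{1/m}\le2$ gives $2^{u/2}\le16e\,u^4$. Hence $u=O(1)$ and $n=O(\tw(G))$.
\end{proof}

\end{document}
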